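\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ev}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}

\title{Nearly Optimal Oblivious Sketches for Robust Linear Regression\\
  with Polynomial-time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Oblivious linear sketches allow a regression problem to be solved after a single
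pass over data that arrive as arbitrary additive updates. For least squares in
$d$ variables, a $(1+\epsilon)$-approximate solution requires a sketch with
$\Theta(d/\epsilon)$ rows. Here, we determine the corresponding size for
$\ell_p$ regression, for every fixed $p\in[1,2)$, up to logarithmic factors, and
we attain it with a polynomial-time decoder. For $p\in(1,2)$, we show that
$\tO(d/\epsilon)$ rows of a $p$-stable random matrix suffice. The best previous
bound known to us was $\tO(d/\epsilon^2)$, even with unlimited decoding time.
For $p=1$, we show that $\tO(d/\epsilon^2)$ rows suffice, a size previously
reached only by exponential-time search. We prove nearly matching lower bounds,
both for linear sketches and for arbitrary one-pass algorithms. Hence the
turnstile space complexity of $\ell_p$ regression is
$\widetilde\Theta(d^2/\epsilon)$ bits for $p\in(1,2)$ and
$\widetilde\Theta(d^2/\epsilon^2)$ bits for $p=1$, as long as $d$ is at least
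polylogarithmic in $1/\epsilon$. The decoder conditions the problem with a
low-distortion stable embedding. It then damps the high-leverage rows of the
sketch itself, which turns each row into a nearly unbiased stochastic gradient.
\end{abstract}

\section{Introduction}
\label{sxn:intro}

Many large regression problems can be read only once, because their entries are
revised over time or are split additively among machines. Given
$A\in\R^{n\times d}$, $b\in\R^n$, $p\geq1$, and $\epsilon\in(0,1)$, the goal of
\emph{$\ell_p$ regression} is to find $\hat x\in\R^d$ with
\begin{equation}
  \label{eq:goal}
  \|A\hat x-b\|_p\leq(1+\epsilon)\min_{x\in\R^d}\|Ax-b\|_p .
\end{equation}
An \emph{oblivious sketch} for this problem is a random matrix $S$, drawn without
looking at the data, together with a decoder that computes such an $\hat x$ from
$SA$ and $Sb$. For $p=2$, the work of Sarl\'os~\cite{Sar06} and of Clarkson and
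Woodruff~\cite{CW09} shows that $\bigO(d/\epsilon)$ rows suffice, and that the
resulting space of about $d^2/\epsilon$ bits is optimal for streams. We are
interested in the same question for the outlier-resistant range $1\leq p<2$: how
many rows are needed, and can that many be decoded efficiently?

The standard route to $\ell_p$ regression has two stages. Sohler and
Woodruff~\cite{SW11} for $p=1$, and Meng and Mahoney~\cite{MM13} for all
$p\in[1,2)$, multiply the data by a matrix of $p$-stable random variables. Such a
matrix contracts no vector of a subspace by much, but its heavy tails may expand
some vectors by $\poly(d)$. This is accurate enough to condition the problem. A
second stage then returns to $A$ and samples its rows by leverage. Sampling is
now well understood: $\widetilde\Theta(d/\epsilon^2)$ rows are needed for
$p=1$~\cite{CD21,PPP21}, and $\widetilde\Theta(d/\epsilon)$ for
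$p\in(1,2)$~\cite{MMWY22}. These samples depend on $A$, however. They can be
maintained when whole rows are inserted (see, e.g.,~\cite{WWXZ26}), but they do
not give an oblivious sketch. Nor can a more accurate first stage replace the
second. An oblivious $\ell_1$ subspace embedding with constant distortion needs
$2^{\Omega(\sqrt d)}$ rows~\cite{WW19,LWY21}.

Two kinds of oblivious sketches get around this obstacle. The first applies
Indyk's median estimator~\cite{Ind06} to a stable sketch with
$\tO(d/\epsilon^2)$ rows~\cite{BIPRW16,Mai23}. The resulting objective is not
convex, and minimizing it by search takes time exponential in $d$. Li, Woodruff,
and Yasuda~\cite{LWY21} single out this nonconvexity as a basic difference
between $\ell_1$ and $\ell_2$. The second kind has an efficient decoder but is
larger or less accurate. Sampling can be simulated in one pass with
$\poly(d,1/\epsilon,\log n)$ rows~\cite{SW11,MO24}. For $p=1$, about $d^{1+c}$
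rows give a constant-factor approximation~\cite{MOW23}. For $p\in(1,2)$, Li, Lin,
and Woodruff~\cite{LLW23} obtain $d\cdot\poly(1/\epsilon)$ rows by embedding
$\ell_p$ into $\ell_q$ with $q<p$. They reach a leading term linear in
$1/\epsilon$ with a protocol that uses further rounds of communication. To our
knowledge, no oblivious sketch with $\tO(d/\epsilon)$ rows was known for any
$p<2$, and no efficient decoder was known at $\tO(d/\epsilon^2)$ rows for $p=1$.

In this paper, we condition the problem as in~\cite{MM13}, and we then run a
stochastic gradient method on the sketch. Our main results are as follows.
\begin{itemize}
\item For $\ell_1$, a Cauchy sketch with $\tO(d/\epsilon^2)$ rows can be decoded
  in $\poly(d/\epsilon)$ time. See Theorem~\ref{thm:l1} in Section~\ref{sxn:l1}.
  The proof rests on an identity: a row of the sketch, damped by a Gaussian
  function of its residual and of its leverage, has as its mean an average of
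  true gradients.
\item For $\ell_p$ with $p\in(1,2)$, a $p$-stable sketch with $\tO(d/\epsilon)$
  rows can be decoded in $\poly(d/\epsilon)$ time. See Theorem~\ref{thm:lp} in
  Section~\ref{sxn:lp}. Thus these problems can be sketched almost as compactly
  as least squares. A $(1\pm\epsilon)$-distortion subspace embedding cannot in
  general be this small, even if it depends on the data~\cite{Li26}.
\item Both sizes are optimal up to logarithmic factors, whatever the decoding
  time. The corresponding space bounds, $\tO(d^2/\epsilon^2)$ and
  $\tO(d^2/\epsilon)$ bits, are nearly optimal among all one-pass algorithms. See
  Theorem~\ref{thm:lower} and Corollary~\ref{cor:stream} in
  Section~\ref{sxn:lower}.
\end{itemize}

\noindent
\textbf{Remark.}
From Meng and Mahoney~\cite{MM13} we take the use of a stable embedding as a
conditioner and the separate treatment of its two tails. Several other ingredients also have a history. Kane,
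Nelson, and Woodruff~\cite{KNW10} estimate a norm through the characteristic
function of a stable sketch. Damping by residual and by leverage is classical in
robust statistics~\cite{HRRS86}. Our determinant argument is the one used for
online leverage scores~\cite{CMP16}. The optimization method is
follow-the-regularized-leader with local norms~\cite{AHR08}, with a regularizer
built from a sample as in~\cite{HXBBM20}. Conditioned stochastic gradient methods
for $\ell_p$ regression appear in~\cite{YCRM16}, and iterative refinement for
$p>1$ in~\cite{AKPS19}.

\noindent
\textbf{Remark.}
Our sketches are dense, so they do not have the input-sparsity running time
of~\cite{MM13}. We have not tried to minimize the logarithmic factors, and we do
not treat $p>2$.

\section{Background}
\label{sxn:background}

Fix $p\in[1,2)$. The letters $c$ and $C$ denote positive constants that depend
only on $p$ and may change from line to line. Let
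\[
  L=\log(Kd/\epsilon),
\]
where $K=K(p)$ is a sufficiently large constant, chosen last. The constants $c$
and $C$ do not depend on $K$. Running times count arithmetic operations on real
numbers. For a positive definite matrix $Q$, we write $\|v\|_Q=(v^TQv)^{1/2}$.

Put $k=d+1$, $M=(A\ \ b)\in\R^{n\times k}$, and
\[
  f(y)=\|My\|_p^p .
\]
We call $y$ \emph{feasible} if its last coordinate is $-1$. Let $f^*$ be the
minimum of $f$ over feasible points. A feasible $y$ with
$f(y)\leq(1+\epsilon)f^*$ gives a solution of~\eqref{eq:goal}.

\paragraph{Stable distributions.}
Let $\D_p$ be the law with characteristic function $e^{-|t|^p}$. It has a
bounded, symmetric, unimodal density, and $\Pr[|Z|>t]\leq C/t$ for $Z\sim\D_p$
and $t>0$; see~\cite{Nol20}.

\begin{definition}[Stable Sketch]
  A $p$-stable sketch of $M$ is a product $SM$, where $S$ has independent entries
  with law $\D_p$. We regard its rows as vectors $X_1,X_2,\ldots\in\R^k$.
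\end{definition}

\noindent
The rows are independent. If $X$ is one of them, then $X\cdot y$ is distributed
as $\|My\|_pZ$, and so
\begin{equation}
  \label{eq:char}
  \Ex\cos(X\cdot y)=e^{-f(y)},\quad\forall y\in\R^k .
\end{equation}

\paragraph{Tail inequalities.}
We need a weak form of the upper tail inequalities of~\cite{MM13}.

\begin{lemma}[Upper Tail Inequality]
  \label{lem:tail}
  If $Z_1,\ldots,Z_r\sim\D_p$, then $\sum_i|Z_i|\leq Cr\log(2r)$ with probability
  at least $0.999$.
\end{lemma}

\noindent
Indeed, all the $|Z_i|$ are at most $T=Cr$ with probability $0.9995$. Since
$\Ex\min\{|Z_i|,T\}\leq C\log(2r)$, Markov's inequality gives the claim.

\paragraph{Conditioning.}
The next lemma is the first stage of~\cite{SW11,MM13}, in the form that we need.
Appendix~\ref{pf:cond} contains a proof.

\begin{lemma}[Conditioning]
  \label{lem:cond}
  There is a $\poly(d/\epsilon)$-time procedure that reads $\lceil kL^2\rceil$
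  rows of the sketch and, with probability at least $0.99$, does one of the
  following. Either it solves the problem exactly, or it deletes redundant columns
  of $A$, rescales $M$, changes the basis of $\R^k$, and returns a polytope $\K$
  of feasible points and a number $1\leq\Lambda\leq e^{CL}$ such that:
  \begin{enumerate}
  \item[(a)] $\K$ contains an optimal point $y^*$, $c/L\leq\|My^*\|_p\leq C$, and
    $\|My\|_p\leq CL$ on $\K$;
  \item[(b)] $\Lambda^{-1}\|y\|_2\leq\|My\|_p\leq\Lambda\|y\|_2$ for all $y$, and
    $\|y\|_2\leq\Lambda$ on $\K$.
  \end{enumerate}
\end{lemma}

\noindent
We apply the same transformations to all the other rows of the sketch. From now
on, we condition on the second outcome and keep the names $M$, $f$, and $k$ for
the transformed objects. The unused rows are still independent and still
satisfy~\eqref{eq:char}.

\paragraph{Bregman divergences.}
For a differentiable convex function $F$, let
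\[
  D_F(y',y)=F(y')-F(y)-\nabla F(y)\cdot(y'-y)\geq0 .
\]
We will use the function $h(u)=u\arctan u-\frac12\log(1+u^2)$. It satisfies
\[
  h''(u)=\frac1{1+u^2},\qquad 0\leq h(u)\leq\frac\pi2|u| .
\]

\section{Main Results for $\ell_1$ Regression}
\label{sxn:l1}

We begin with least absolute deviations.

\begin{theorem}[Sketching $\ell_1$ Regression]
  \label{thm:l1}
  Let $p=1$, and let $S$ be a matrix of independent standard Cauchy variables
  with $\bigO(dL^{14}/\epsilon^2)$ rows. There is an algorithm that, given only
  $SA$ and $Sb$, runs in $\poly(d/\epsilon)$ time and returns an $\hat x$
  satisfying~\eqref{eq:goal} with probability at least $0.8$, for any fixed $A$
  and $b$.
\end{theorem}

\noindent
The lemmas of this section hold for every $p\in[1,2)$, and we reuse them in
Section~\ref{sxn:lp}.

By~\eqref{eq:char}, the mean of a bounded function of $X\cdot y$ depends on $y$
only through $f(y)$. Differentiating such a function therefore suggests an
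estimator for the direction of $\nabla f$. This estimator is a multiple of $X$,
and it inherits the heavy tails of $X$. Cutting those tails off introduces a
bias. Our first lemma shows that Gaussian damping keeps this bias under control.

\begin{lemma}[Damped Gradients]
  \label{lem:grad}
  Fix $z\in\R^k$ and a positive definite matrix $Q$. For a row $X$ of the sketch,
  put $u=X\cdot z$ and $\tau=\|X\|_{Q^{-1}}$, and define
  \[
    \bar g=\Ex\big[u\,e^{-(u^2+\tau^2)/2}X\big],\qquad
    \mu(z,Q)=\Ex\,\frac{\min\{1,\tau^2\}}{1+u^2} .
  \]
  Let $\kappa(z)=\Ex\big[|\xi|^pe^{-|\xi|^pf(z)}\big]$, where $\xi$ is a standard
  Gaussian variable. Then
  \[
    \bar g\cdot(z-y)\geq\kappa(z)\big(f(z)-f(y)\big)-C\big(1+f(y)\big)\mu(z,Q),
    \quad\forall y\in\R^k .
  \]
\end{lemma}

\noindent
The proof is in Appendix~\ref{pf:grad}. The same quantity $\mu(z,Q)$ also bounds
the second moment of the damped row in the norm $\|\cdot\|_{Q^{-1}}$. We thus want
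a matrix $Q$ that makes $\mu$ small, and an optimization method whose local norm
is $\|\cdot\|_Q$.

We build both from $r$ reserved rows $X_1,\ldots,X_r$. The regularizer is
\begin{equation}
  \label{eq:H}
  H(y)=\sum_{i=1}^rh(X_i\cdot y)+\Lambda^{-2}\|y\|_2^2 .
\end{equation}
For $z\in\R^k$, let $Y_i=X_i/\sqrt{1+(X_i\cdot z)^2}$, and define $Q(z)=Q_r$ by
\begin{equation}
  \label{eq:Q}
  Q_0=\Lambda^{-2}I,\qquad
  Q_i=Q_{i-1}+\frac{Y_iY_i^T}{\max\{1,\ Y_i^TQ_{i-1}^{-1}Y_i\}} .
\end{equation}
Rows of low leverage enter $Q(z)$ unchanged, while rows of high leverage are
scaled down to leverage one. Let $\vartheta=e^{-C_1L}$ for a sufficiently large
constant $C_1$, and let $\mathcal Z$ be the set of points of the grid
$(\vartheta/\sqrt k)\mathbb Z^k$ that have norm at most $2\Lambda$. Throughout,
$r\leq e^{CL}$.

\begin{lemma}[Small Leverage]
  \label{lem:lev}
  There is an event $\Ev$, determined by $X_1,\ldots,X_r$ and of probability at
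  least $1-e^{-2L}$, on which $\max_i\|X_i\|_2\leq e^{CL}$, with $C$ independent
  of $C_1$, and
  \[
    \mu(z,Q(z))\leq CkL/r,\quad\forall z\in\mathcal Z .
  \]
  In the last bound, the constant may depend on $C_1$.
\end{lemma}

\begin{lemma}[Curvature]
  \label{lem:curv}
  Suppose that $|X_i\cdot(y-z)|\leq1$ for all $i\leq r$, and let $Q=Q(z)$. Then
  \[
    D_H(y+v,y)\geq\tfrac1{18}\min\{\|v\|_Q^2,\|v\|_Q\},\quad\forall v\in\R^k .
  \]
\end{lemma}

\noindent
These are proved in Appendices~\ref{pf:lev} and~\ref{pf:curv}.
Lemma~\ref{lem:lev} must hold for all grid points at once, because the iterates
of our algorithm depend on the reserved rows. Algorithm~\ref{alg:phase} puts the
pieces together.

\begin{algorithm}
  \caption{One Phase of the Decoder}
  \label{alg:phase}
  \begin{algorithmic}[1]
    \Require $\K$ and $\Lambda$ from Lemma~\ref{lem:cond}, unused rows
    $X_1,\ldots,X_{r+N}$, and optionally a point $y_0\in\K$.
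    \Ensure A point $\bar y\in\K$.
    \State Form $H$ by~\eqref{eq:H}. Set $R=D_H(\cdot,y_0)$ if $y_0$ is given,
    and $R=H$ otherwise.
    \For{$t=1,\ldots,N$}
      \State Let $y_t=\argmin_{y\in\K}\big\{R(y)+\sum_{j<t}g_j\cdot y\big\}$.
      \State Choose $z_t\in\mathcal Z$ with $\|z_t-y_t\|_2\leq\vartheta$, and form
      $Q(z_t)$ by~\eqref{eq:Q}.
      \State With $X=X_{r+t}$, $u=X\cdot z_t$, and $\tau=\|X\|_{Q(z_t)^{-1}}$, set
      $g_t=\frac1{10}\,u\,e^{-(u^2+\tau^2)/2}X$.
    \EndFor
    \State Return $\bar y=\frac1N\sum_ty_t$.
  \end{algorithmic}
\end{algorithm}

\begin{lemma}[Progress in One Phase]
  \label{lem:phase}
  On the event $\Ev$, the output of Algorithm~\ref{alg:phase} satisfies
  \[
    \Ex\big[f(\bar y)-f^*\,\big|\,X_1,\ldots,X_r\big]
    \leq CL^3\left(\frac{R(y^*)-\min_\K R}{N}+\frac{kL}{r}\right).
  \]
\end{lemma}

\noindent
See Appendix~\ref{pf:phase} for the proof. For $p=1$, Lemma~\ref{lem:tail} shows
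that $H(y^*)$ is about $r$, up to a logarithm. A single phase with
$r\approx d/\epsilon$ and $N\approx r/\epsilon$ then gives Theorem~\ref{thm:l1}.
The details are in Appendix~\ref{pf:l1}.

\noindent
\textbf{Remark.}
The sketch is not a subspace embedding with small distortion, and we never need
it to be one. Outside the conditioning step, we use the heavy upper tail only in
two ways: to bound $R$ at the one point $y^*$, and inside logarithms. This is why
the lower bound of~\cite{WW19} does not apply.

\section{Main Results for $\ell_p$ Regression}
\label{sxn:lp}

For $p>1$, the same decoder saves a factor of $1/\epsilon$ if it is restarted.

\begin{theorem}[Sketching $\ell_p$ Regression]
  \label{thm:lp}
  Fix $p\in(1,2)$, and let $S$ be a matrix of independent $\D_p$ variables with
  $\bigO(dL^{12}/\epsilon)$ rows. There is an algorithm that, given only $SA$ and
  $Sb$, runs in $\poly(d/\epsilon)$ time and returns an $\hat x$
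  satisfying~\eqref{eq:goal} with probability at least $0.8$, for any fixed $A$
  and $b$.
\end{theorem}

\noindent
The gain comes from the following lemma, proved in Appendix~\ref{pf:warm}. It says
that a point with small error is close to $y^*$ in the geometry of $H$.

\begin{lemma}[Warm Start]
  \label{lem:warm}
  Let $p\in(1,2)$, and let $y_0\in\K$ be independent of $X_1,\ldots,X_r$. Then,
  given $y_0$,
  \[
    \Ex\,D_H(y^*,y_0)\leq Cr\big(f(y_0)-f^*\big)+4 .
  \]
\end{lemma}

\noindent
By Lemma~\ref{lem:phase}, a phase with $N$ only slightly larger than $r$ now
reduces the error by a constant factor, until the error is about $k/r$.
Algorithm~\ref{alg:main} gives the complete decoder for both cases, and
Appendix~\ref{pf:lp} proves Theorem~\ref{thm:lp}.

\begin{algorithm}
  \caption{Decoding $\ell_p$ Regression from a Stable Sketch}
  \label{alg:main}
  \begin{algorithmic}[1]
    \Require A $p$-stable sketch of $(A\ \ b)$, and $\epsilon\in(0,1)$.
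    \Ensure A $(1+\epsilon)$-approximate solution, with probability at least $0.8$.
    \State Condition the problem (Lemma~\ref{lem:cond}), and set
    $r=\lceil kL^7/\epsilon\rceil$.
    \State If $p=1$, run Algorithm~\ref{alg:phase} once, with
    $N=\lceil rL^7/\epsilon\rceil$ and no starting point.
    \State If $p>1$, run Algorithm~\ref{alg:phase} $\lceil L\rceil$ times, with
    $N=\lceil rL^4\rceil$ and new rows each time. Start the first run at any point
    of $\K$, and each later run at the previous output.
    \State Return the last output, expressed in the original coordinates.
  \end{algorithmic}
\end{algorithm}

\section{Lower Bounds and Streaming}
\label{sxn:lower}

We now show that neither theorem can be improved by more than logarithmic factors.
In a \emph{turnstile stream}, $A$ and $b$ start at zero, and each update adds an
integer to one entry.

\begin{theorem}[Lower Bounds]
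  \label{thm:lower}
  Let $\epsilon\leq c$, and define
  \[
    r_p=\begin{cases}
      d/\epsilon, & \text{if } p\in(1,2),\\
      d/(\epsilon^2\log^4(1/\epsilon)), & \text{if } p=1 .
    \end{cases}
  \]
  Assume $d\geq C$ and $n\geq d/\epsilon$ if $p>1$, and
  $d\geq C\log^2(1/\epsilon)$ and $n\geq d/\epsilon^2$ if $p=1$. Then the following
  hold for methods that achieve~\eqref{eq:goal} with probability at least $2/3$ on
  every input.
  \begin{enumerate}
  \item[(a)] Every oblivious sketch has at least $c\,r_p$ rows, whatever its decoder.
  \item[(b)] Every one-pass turnstile algorithm uses at least $c\,d\,r_p$ bits, even
    if all entries lie in $\{0,\pm1\}$.
  \end{enumerate}
\end{theorem}

\noindent
In the hard instance, $A$ and $b$ are independent and random. Any good solution
must be correlated with $A^Tb$, and producing such a vector for a random $b$
requires remembering much of $A$. The proof is in Appendix~\ref{pf:lower}. For
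$p>1$, the bound has the same form as the least-squares bound of~\cite{CW09}.

Our decoder never looks at $S$, so $S$ can be generated from a short seed. This
gives the following consequence, proved in Appendix~\ref{pf:stream}.

\begin{corollary}[Turnstile $\ell_p$ Regression]
  \label{cor:stream}
  Suppose that the number and magnitude of the updates are at most $\poly(nd)$.
  There is a one-pass algorithm that achieves~\eqref{eq:goal} with probability at
  least $2/3$, and whose memory during the stream is
  \[
    \frac{d^2}{\epsilon}\log^{\bigO(1)}\frac{nd}{\epsilon}\ \text{ bits if }p\in(1,2),
    \qquad
    \frac{d^2}{\epsilon^2}\log^{\bigO(1)}\frac{nd}{\epsilon}\ \text{ bits if }p=1 .
  \]
  Updates and decoding take $\poly(d,1/\epsilon,\log n)$ time.
\end{corollary}

\noindent
\textbf{Remark.}
The sketch is linear, so servers that hold additive shares of $(A,b)$ and a common
seed can each send one message of this size. For $p\in(1,2)$, the protocol
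of~\cite{LLW23} uses several rounds and
$\tO(d^2/\epsilon+d\cdot\poly(1/\epsilon))$ bits per server. Ours needs neither
the extra rounds nor the second term.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:cond} (Conditioning)}
\label{pf:cond}

Let $r_0=\lceil kL^2\rceil$, and let $\Pi$ consist of the first $r_0$ rows of $S$.
For $w\in\R^n$, write $|w|_\Pi=\|\Pi w\|_1/r_0$. Let $w^*$ be a fixed optimal
residual vector. We claim that, with probability at least $0.99$,
\begin{equation}
  \label{eq:crude}
  c\|w\|_p\leq|w|_\Pi\leq Ck^2r_0\|w\|_p\quad\forall w\in\mathrm{range}(M),
  \qquad
  |w^*|_\Pi\leq CL\|w^*\|_p .
\end{equation}

The last inequality is Lemma~\ref{lem:tail}. For the upper bound on the whole
subspace, take an Auerbach basis $w_1,w_2,\ldots$ of $\mathrm{range}(M)$. It
consists of at most $k$ unit vectors in $\ell_p$, and every $w$ in the subspace has
coefficients of magnitude at most $\|w\|_p$ in this basis. By a union bound, all
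entries of all the vectors $\Pi w_j$ are at most $Ckr_0$ in magnitude with
probability $0.999$. The upper bound follows.

For the lower bound, let $m_p>0$ be the median of $|Z|$ for $Z\sim\D_p$. For a
fixed unit vector $w$, Hoeffding's inequality gives $|w|_\Pi\geq m_p/4$ except with
probability $e^{-r_0/8}$. The unit sphere of the subspace has a net of mesh
$c/(k^2r_0)$ and size $e^{CkL}$. Since $r_0\geq kL^2$ and $L$ is large, the bound
holds on the entire net with probability $0.999$. The upper bound then gives
$|w|_\Pi\geq m_p/8$ on the sphere. This proves~\eqref{eq:crude}.

By~\eqref{eq:crude}, $\Pi M$ and $M$ have the same kernel. If
$b\in\mathrm{range}(A)$, we therefore detect this and obtain an exact solution.
Otherwise, we delete columns of $A$ until $M$ has full column rank, without
changing the range of $A$. Let $y^*$ be the feasible point with $My^*=w^*$.

Compute the minimum $\sigma$ of $|My|_\Pi$ over feasible $y$ by linear programming.
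By~\eqref{eq:crude}, $c\|w^*\|_p\leq\sigma\leq CL\|w^*\|_p$. Divide $M$, and hence
$w^*$, by $\sigma$, so that $c/L\leq\|w^*\|_p\leq C$. Let $\K$ be the set of
feasible $y$ with $|My|_\Pi\leq C'L$, where $C'$ is large enough that $y^*\in\K$.
The lower bound in~\eqref{eq:crude} gives (a).

Finally, use a QR decomposition of $\Pi M$ to change the basis so that
$\|\Pi My\|_2=\|y\|_2$. Then $\|y\|_2/r_0\leq|My|_\Pi\leq\|y\|_2$, and (b) follows
from~\eqref{eq:crude}. \qed

\subsection{Proof of Lemma~\ref{lem:grad} (Damped Gradients)}
\label{pf:grad}

Write $\mu=\mu(z,Q)$ and $\kappa=\kappa(z)$. Let $\xi\sim N(0,1)$ and
$\zeta\sim N(0,Q^{-1})$ be independent of each other and of $X$, and set
$w=\xi z+\zeta$. Given $X$, the variable $X\cdot w$ is a centered Gaussian with
variance $u^2+\tau^2$. Computing $\Ex\cos(\lambda X\cdot w)$ in both orders, and
using~\eqref{eq:char}, we get
\begin{equation}
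  \label{eq:dual}
  \Ex\,e^{-\lambda^2(u^2+\tau^2)/2}=\Ex\,e^{-\lambda^pf(\xi z+\zeta)},
  \quad\forall\lambda>0 .
\end{equation}

Set $\lambda=1$, and differentiate~\eqref{eq:dual} with respect to $z$, keeping $Q$
fixed. On the left, the gradient of the integrand is bounded, since
$\|X\|_2e^{-\tau^2/2}\leq\|Q\|_2^{1/2}$. On the right, $e^{-f}$ is Lipschitz and
$w$ has a density, so $f$ is almost surely differentiable at $w$. Dominated
convergence gives
\[
  \bar g=\Ex\big[\xi\,e^{-f(w)}\nabla f(w)\big].
\]
The function $f$ is even, convex, and homogeneous of degree $p$. Hence
\[
  \nabla f(w)\cdot(\xi y)\leq f(\xi y)-f(w)+\nabla f(w)\cdot w
  =|\xi|^pf(y)+(p-1)f(w).
\]
It follows that
\begin{equation}
  \label{eq:gy}
  \bar g\cdot y\leq f(y)I_1+(p-1)I_2,\qquad
  I_1=\Ex\big[|\xi|^pe^{-f(w)}\big],\quad I_2=\Ex\big[f(w)e^{-f(w)}\big].
\end{equation}
We compare $I_1$, $I_2$, and $\bar g\cdot z$ with their values in the absence of
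$\zeta$. Each comparison uses $1-e^{-\tau^2/2}\leq\min\{1,\tau^2\}$.

Let $\varphi(u)=\Ex[|\xi|^p\cos(\xi u)]$, with the expectation over $\xi$ only.
By~\eqref{eq:char},
\[
  I_1=\Ex\big[\varphi(u)e^{-\tau^2/2}\big],\qquad \kappa=\Ex\,\varphi(u).
\]
Since $p\geq1$, the function $|t|^pe^{-t^2/2}$ is absolutely continuous and its
derivative has bounded variation. Two integrations by parts give
$|\varphi(u)|\leq C/(1+u^2)$. Therefore
\begin{equation}
  \label{eq:I1}
  |I_1-\kappa|\leq C\mu .
\end{equation}

Next, differentiating~\eqref{eq:dual} at $\lambda=1$ gives
$pI_2=\Ex[(u^2+\tau^2)e^{-(u^2+\tau^2)/2}]$. The same computation with $\zeta=0$
and $\tau=0$ gives
\[
  J:=\Ex\big[u^2e^{-u^2/2}\big]=p\,\kappa f(z).
\]
The two integrands differ by at most
\[
  \big(u^2(1-e^{-\tau^2/2})+\tau^2e^{-\tau^2/2}\big)e^{-u^2/2}
  \leq C\,\frac{\min\{1,\tau^2\}}{1+u^2}.
\]
The same bound applies to $\bar g\cdot z=\Ex[u^2e^{-(u^2+\tau^2)/2}]$. Thus
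\begin{equation}
  \label{eq:I2}
  |pI_2-J|\leq C\mu,\qquad|\bar g\cdot z-J|\leq C\mu .
\end{equation}
Combining \eqref{eq:gy}, \eqref{eq:I1}, and~\eqref{eq:I2},
\[
  \bar g\cdot(z-y)\geq J-\frac{p-1}pJ-\kappa f(y)-C(1+f(y))\mu .
\]
Since $J/p=\kappa f(z)$, this is the claim. \qed

\subsection{Proof of Lemma~\ref{lem:lev} (Small Leverage)}
\label{pf:lev}

By Lemma~\ref{lem:cond}(b), each coordinate of $X_i$ is a $\D_p$ variable scaled by
at most $\Lambda$. By a union bound, there is a number $\Lambda_1\leq e^{CL}$ such
that $\max_i\|X_i\|_2\leq\Lambda_1$ except with probability $e^{-2L}/2$.

Fix $z\in\mathcal Z$, and let $\ell_i=\min\{1,Y_i^TQ_{i-1}^{-1}Y_i\}$. By the
matrix determinant lemma, $\det Q_i=(1+\ell_i)\det Q_{i-1}$. When
$\max_i\|X_i\|_2\leq\Lambda_1$, we have
$Q_r\preceq(\Lambda^{-2}+r\Lambda_1^2)I$, and so
\begin{equation}
  \label{eq:potential}
  \sum_{i=1}^r\ell_i\leq2\log\frac{\det Q_r}{\det Q_0}
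  \leq2k\log(1+r\Lambda^2\Lambda_1^2)\leq CkL .
\end{equation}

Let $m_i=\Ex[\ell_i\mid X_1,\ldots,X_{i-1}]$. With $X$ an independent row,
\[
  m_i=\Ex_X\min\left\{1,\frac{\|X\|_{Q_{i-1}^{-1}}^2}{1+(X\cdot z)^2}\right\}
  \geq\mu(z,Q_{i-1})\geq\mu(z,Q_r),
\]
where the last step uses $Q_{i-1}\preceq Q_r$. Since $e^{-\ell}\leq1-\ell/2$ on
$[0,1]$, the process $\exp\big(\sum_{i\leq j}(m_i/2-\ell_i)\bi)$ is a
supermartingale in $j$. Hence, for any $a>0$, with probability at least $1-e^{-a}$,
\[
  r\,\mu(z,Q(z))\leq\sum_im_i\leq2\sum_i\ell_i+2a .
\]
The grid $\mathcal Z$ has at most $e^{CkL}$ points. Take $a=C'kL$ with $C'$ large,
apply a union bound over $\mathcal Z$, and use~\eqref{eq:potential}. \qed

\subsection{Proof of Lemma~\ref{lem:curv} (Curvature)}
\label{pf:curv}

Fix $i$, and put $a=\sq{1+(X_i\cdot z)^2}$, $u=X_i\cdot y$, and $s=X_i\cdot v$. The
map $t\mapsto\sqrt{1+t^2}$ is $1$-Lipschitz. For $|t|\leq a$, we therefore have
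$\sqrt{1+(u+t)^2}\leq a+1+a\leq3a$, that is, $h''(u+t)\geq1/(9a^2)$. Taylor's
formula with integral remainder gives
\begin{equation}
  \label{eq:scalar}
  D_h(u+s,u)\geq\frac{\min\{s^2,a^2\}}{18a^2}=\frac1{18}\min\{1,(Y_i\cdot v)^2\}.
\end{equation}

Suppose first that $\|v\|_Q\leq1$, and let $\tau_i^2=Y_i^TQ_{i-1}^{-1}Y_i$. By the
Cauchy--Schwarz inequality,
$(Y_i\cdot v)^2\leq\tau_i^2\|v\|_{Q_{i-1}}^2\leq\tau_i^2$. Hence
\[
  \frac{(Y_i\cdot v)^2}{\max\{1,\tau_i^2\}}\leq\min\{1,(Y_i\cdot v)^2\}.
\]
The quadratic term of $H$ contributes $\|v\|_{Q_0}^2$ to $D_H$.
Summing~\eqref{eq:scalar} over $i$ thus gives $D_H(y+v,y)\geq\|v\|_Q^2/18$.

Now suppose that $\|v\|_Q>1$. The function $v\mapsto D_H(y+v,y)$ is convex and
vanishes at $0$, so
\[
  D_H(y+v,y)\geq\|v\|_Q\,D_H\big(y+v/\|v\|_Q,\,y\big)\geq\|v\|_Q/18 . \qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:phase} (Progress in One Phase)}
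\label{pf:phase}

Fix $X_1,\ldots,X_r$ in the event $\Ev$. The functions $R$ and $H$ differ by an
affine function, so $D_R=D_H$. Let $F_t(y)=R(y)+\sum_{j<t}g_j\cdot y$. Since $y_t$
minimizes $F_t$ on $\K$, we have $F_t(y)\geq F_t(y_t)+D_H(y,y_t)$ for all $y\in\K$.
Consequently,
\[
  \min_\K F_{t+1}\geq\min_\K F_t+g_t\cdot y_t-s_t,\qquad
  s_t:=\sup_v\{-g_t\cdot v-D_H(y_t+v,y_t)\}.
\]
Summing over $t$, and using $F_{N+1}(y^*)\geq\min_\K F_{N+1}$, we obtain
\begin{equation}
  \label{eq:regret}
  \sum_{t=1}^Ng_t\cdot(y_t-y^*)\leq R(y^*)-\min_\K R+\sum_{t=1}^Ns_t .
\end{equation}

We first account for the rounding. On $\Ev$, each of the following is at most
$e^{CL}$, with $C$ independent of $C_1$: the norms $\|X_i\|_2$ for $i\leq r$; the
norms $\|g_t\|_2\leq\|Q(z_t)\|_2^{1/2}$; and the Lipschitz constant of $f$ on the
ball of radius $2\Lambda$. We may therefore fix $C_1$ so that
\begin{equation}
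  \label{eq:round}
  |X_i\cdot(y_t-z_t)|\leq1,\qquad|g_t\cdot(y_t-z_t)|\leq1/r,\qquad
  |f(y_t)-f(z_t)|\leq1/r .
\end{equation}

Next, we bound $s_t$. With $Q=Q(z_t)$, we have
\[
  \gamma_t:=\|g_t\|_{Q^{-1}}=\frac1{10}|u|\,\tau\,e^{-(u^2+\tau^2)/2}
  \leq\frac1{10e}<\frac1{18}.
\]
By Lemma~\ref{lem:curv},
\[
  s_t\leq\sup_{a\geq0}\left\{\gamma_ta-\frac{\min\{a^2,a\}}{18}\right\}
  \leq5\gamma_t^2\leq C\,\frac{\min\{1,\tau^2\}}{1+u^2}.
\]
The row $X_{r+t}$ is independent of the earlier rows, which determine $z_t$. Write
$\Ex_t$ for the expectation given those rows. Lemma~\ref{lem:lev} gives
$\Ex_t\,s_t\leq CkL/r$.

Finally, we bound the left side of~\eqref{eq:regret}. By Lemma~\ref{lem:cond}(a)
and~\eqref{eq:round}, $f(z_t)\leq(CL)^p$. Restricting the expectation that defines
$\kappa$ to $|\xi|\leq1/(CL)$ shows that $\kappa(z_t)\geq cL^{-p-1}\geq cL^{-3}$.
Also $\kappa(z_t)\leq C$ and $f^*\leq C$. Apply Lemma~\ref{lem:grad} with $y=y^*$,
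then Lemma~\ref{lem:lev} and~\eqref{eq:round}. Since $f(y_t)\geq f^*$, we get
\[
  \Ex_t\,g_t\cdot(y_t-y^*)\geq cL^{-3}\big(f(y_t)-f^*\big)-CkL/r .
\]
Take expectations in~\eqref{eq:regret}, divide by $N$, and use
$f(\bar y)\leq\frac1N\sum_tf(y_t)$. This proves the lemma. \qed

\medskip\noindent
\textbf{Running time.}
Each $y_t$ minimizes a strongly convex function, with modulus at least
$\Lambda^{-2}$, over the polytope $\K$. On $\Ev$, the Lipschitz constant of this
function on $\K$ is at most $e^{CL}$. The ellipsoid method therefore finds a point
of $\K$ within $\vartheta/2$ of $y_t$ in $\poly(d/\epsilon)$ time, and rounding this
point gives a valid $z_t$. The exact minimizers are thus needed only in the
analysis. Averaging the computed points instead of the $y_t$ changes $f(\bar y)$ by
at most $1/r$, which the bound of Lemma~\ref{lem:phase} absorbs. If this time bound
is exceeded, which can happen only outside $\Ev$, the phase returns any point of
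$\K$.

\subsection{Proof of Theorem~\ref{thm:l1} (Sketching $\ell_1$ Regression)}
\label{pf:l1}

Here $R=H\geq0$. By Lemma~\ref{lem:tail} and Lemma~\ref{lem:cond}, with probability
at least $0.999$,
\[
  R(y^*)-\min_\K R\leq\frac\pi2\sum_{i=1}^r|X_i\cdot y^*|+1\leq CrL .
\]
Condition on reserved rows for which both this bound and $\Ev$ hold. With the
parameters of Algorithm~\ref{alg:main}, Lemma~\ref{lem:phase} gives
\[
  \Ex[f(\bar y)-f^*]\leq CL^3\left(\frac{rL}N+\frac{kL}r\right)\leq C\epsilon L^{-3}.
\]
Since $f^*\geq cL^{-2}$, the right side is at most $(C/L)\epsilon f^*$. For large
$K$, this is at most $\epsilon f^*/10$. By Markov's inequality,
$f(\bar y)\leq(1+\epsilon)f^*$ with conditional probability at least $0.9$. The
total failure probability is less than $0.2$. The number of rows used is
$r_0+r+N=\bigO(dL^{14}/\epsilon^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:warm} (Warm Start)}
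\label{pf:warm}

Differentiating twice shows that
$h(u)=\int_0^\infty(1-\cos su)\,s^{-2}e^{-s}\,ds$. By~\eqref{eq:char},
$\Ex\,h(X\cdot y)=G(f(y))$, where
\[
  G(a)=\int_0^\infty\big(1-e^{-as^p}\big)s^{-2}e^{-s}\,ds .
\]
The function $G$ is increasing and concave, and
$G'(a)\leq\int_0^\infty s^{p-2}e^{-s}\,ds<\infty$ because $p>1$. Also, $h$ is
Lipschitz and $\Ex\|X\|_2<\infty$, so we may differentiate under the expectation.
Therefore
\begin{align*}
  \Ex\,D_h(X\cdot y^*,X\cdot y_0)
  &=G(f^*)-G(f(y_0))-G'(f(y_0))\,\nabla f(y_0)\cdot(y^*-y_0)\\
  &\leq G'(f(y_0))\,D_f(y^*,y_0)\leq C\,D_f(y^*,y_0),
\end{align*}
where the first inequality uses the concavity of $G$.

Let $\phi(t)=|t|^p$. For $s\neq t$, the ratio $D_\phi(s,t)/D_\phi(t,s)$ is
continuous, positive, and invariant under scaling of $(s,t)$. It tends to $1$ as
$(s,t)$ approaches a nonzero point of the diagonal. By compactness of the unit
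circle, it is bounded. Summing over the coordinates of $My$ gives
$D_f(y^*,y_0)\leq C\,D_f(y_0,y^*)$. Since $y^*$ is optimal,
$\nabla f(y^*)\cdot(y_0-y^*)\geq0$, and so $D_f(y_0,y^*)\leq f(y_0)-f^*$.

Sum over the $r$ rows. The quadratic term of $H$ adds
$\Lambda^{-2}\|y^*-y_0\|_2^2\leq4$. \qed

\subsection{Proof of Theorem~\ref{thm:lp} (Sketching $\ell_p$ Regression)}
\label{pf:lp}

Let $e_j$ be the expected value of $f-f^*$ at the output of phase $j$, and let $e_0$
be its value at the first starting point. Every point of $\K$ has $f\leq CL^2$. In
particular, $e_0\leq CL^2$.

In each phase, $R=D_H(\cdot,y_0)$ and $\min_\K R=0$. On $\Ev$, we apply
Lemma~\ref{lem:phase}, and then Lemma~\ref{lem:warm}, using $R(y^*)\geq0$. Outside
$\Ev$, we use the bound $f\leq CL^2$. This gives
\[
  e_j\leq CL^3\left(\frac{Cr\,e_{j-1}+4}N+\frac{kL}r\right)+CL^2e^{-2L}
  \leq\frac CL\,e_{j-1}+C\epsilon L^{-3},
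\]
where we used $e^{-L}\leq\epsilon$. For large $K$, we have $C/L\leq e^{-2}$. After
$\lceil L\rceil$ phases, the expected error is therefore at most
\[
  CL^2e^{-2L}+C\epsilon L^{-3}\leq C\epsilon L^{-3}\leq\epsilon f^*/10 .
\]
Markov's inequality and Lemma~\ref{lem:cond} give success probability at least
$0.8$. The number of rows used is
$r_0+\lceil L\rceil(r+N)=\bigO(dL^{12}/\epsilon)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower} (Lower Bounds)}
\label{pf:lower}

Let $A\in\R^{m\times d}$ have independent entries, standard Gaussian for part (a)
and uniform signs for part (b). Let $b\in\{\pm1\}^m$ be uniform and independent of
$A$, and put $v=A^Tb$. We pad the instance with zero rows. The value of $m$ is chosen
below, and it satisfies $Cd\leq m\leq n$ once $\epsilon$ is small.

With probability at least $0.97$,
\begin{equation}
  \label{eq:typical}
  \|A\|_2^2\leq C_2m,\qquad
  \|Ax\|_1\geq c_1m\|x\|_2\quad\forall x,\qquad
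  \|v\|_2^2\geq dm/2 .
\end{equation}
The first bound is standard~\cite[Theorem~4.4.5]{Ver18}. For the second, let $a_i$ be
a row of $A$ and $x$ a unit vector. The Paley--Zygmund inequality gives
$\Pr[|a_i\cdot x|\geq1/2]\geq c$, so $\|Ax\|_1\geq cm$ except with probability
$e^{-cm}$. A net of constant mesh and the first bound extend this to all $x$. The
third bound follows from Chebyshev's inequality, as $d\geq C$.

\begin{lemma}
  \label{lem:corr}
  Let $\gamma=c$ if $p>1$, and $\gamma=c/\log(1/\epsilon)$ if $p=1$. There is a choice
  of $m$, with $\gamma^2m\geq c\,r_p$, for which the following holds with probability
  at least $0.95$. Every $\hat x$ satisfying~\eqref{eq:goal} is nonzero and has
  \[
    \hat x\cdot v\geq\gamma\sqrt{dm}\,\|\hat x\|_2 .
  \]
\end{lemma}

\begin{proof}
  Assume~\eqref{eq:typical}, and consider first $p>1$. By concavity of
  $s\mapsto s^{p/2}$, we have $|1-t|^p\leq1-pt+pt^2/2$. At $x=v/(C_2m)$, this gives
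  \[
    \|Ax-b\|_p^p\leq m-p\,x\cdot v+\frac p2C_2m\|x\|_2^2\leq m-c_2d,
    \qquad c_2=\frac1{4C_2}.
  \]
  The optimum is therefore at most $m^{1/p}(1-c_2d/(2m))$. Choose
  $m=\lfloor c_2d/(4\epsilon)\rfloor$. Then
  $\|A\hat x-b\|_p^2\leq m^{2/p}(1-c_2d/(4m))$.

  The function $\|\cdot\|_p^2$ is strongly convex with respect to
  $\|\cdot\|_p$~\cite{BCL94}:
  \[
    \|w+w'\|_p^2\geq\|w\|_p^2+\nabla(\|\cdot\|_p^2)(w)\cdot w'+(p-1)\|w'\|_p^2 .
  \]
  Apply this with $w=b$ and $w'=-A\hat x$, and use
  $\|A\hat x\|_p\geq m^{1/p-1}\|A\hat x\|_1\geq c_1m^{1/p}\|\hat x\|_2$. We obtain
  \[
    2\,\hat x\cdot v\geq c_2d/4+(p-1)c_1^2m\|\hat x\|_2^2 .
  \]
  Thus $\hat x\neq0$, and the claim follows from the inequality of arithmetic and
  geometric means.

  Now let $p=1$. For every $x$,
  \begin{equation}
    \label{eq:l1split}
    \|Ax-b\|_1=m-x\cdot v+2\sum_{i=1}^m(b_i\,a_i\cdot x-1)_+ .
  \end{equation}
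  Take $x=\theta v/\sqrt{dm}$, where $\theta>0$ is chosen next. We have
  $b_i\,a_i\cdot v=\|a_i\|_2^2+b_i\sum_{j\neq i}b_j\,a_i\cdot a_j$. Given $a_i$ and $b$,
  the last sum is subgaussian with variance at most $m\|a_i\|_2^2$. Hence the $L_q$
  norm of $a_i\cdot v$ is at most $C_3q\sqrt{dm}$ for every $q\geq1$.

  Set $q=\lceil2\log_2(1/\epsilon)\rceil$ and $\theta=1/(2C_3q)$. Then
  $\Ex(b_i\,a_i\cdot x-1)_+\leq\Ex|a_i\cdot x|^q\leq\epsilon^2$. With probability at
  least $0.99$, the last term of~\eqref{eq:l1split} is at most
  $200\epsilon^2m\leq\epsilon m$. The optimum is then at most
  $m-\theta\sqrt{dm}/2+\epsilon m$.

  Choose $m=\lfloor\theta^2d/(64\epsilon^2)\rfloor$, so that
  $\epsilon m\leq\theta\sqrt{dm}/8$. Since the optimum is also at most $m$,
  \[
    \|A\hat x-b\|_1\leq m-\theta\sqrt{dm}/4 .
  \]
  By~\eqref{eq:l1split}, $\hat x\cdot v\geq\theta\sqrt{dm}/4$. Moreover
  $\|A\hat x\|_1\leq2m$, so $\|\hat x\|_2\leq2/c_1$. The claim holds with
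  $\gamma=c_1\theta/8$.
\end{proof}

Fix the random choices of the method, including $S$ in part (a), so that it succeeds
with probability at least $2/3$ over $(A,b)$. Let $e=\hat x/\|\hat x\|_2$, with $e=0$
if $\hat x=0$. By Lemma~\ref{lem:corr},
\begin{equation}
  \label{eq:corr}
  \Ex|e\cdot v|\geq\gamma\sqrt{dm}/2 .
\end{equation}
Our assumption on $d$ ensures that $\sqrt m\leq\gamma\sqrt{dm}/4$.

For part (a), suppose that $S$ has $s$ rows, and let $P$ be the orthogonal projector
onto the row space of its first $m$ columns. The vector $e$ is a function of $(PA,b)$.
The matrix $(I-P)A$ is independent of this pair. Given the pair,
$e\cdot((I-P)A)^Tb$ is thus a centered Gaussian with variance at most $m$. Also
$\Ex\|(PA)^Tb\|_2^2\leq sd$. Hence $\Ex|e\cdot v|\leq\sqrt{sd}+\sqrt m$,
and~\eqref{eq:corr} gives $s\geq\gamma^2m/16$.

For part (b), stream $A$ first and $b$ second. Suppose that the algorithm has $s$ bits
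of memory. Its output is a function of $b$ and of the state $\alpha$ reached after $A$.
For each of the $2^s$ possible states, define
\[
  F_\alpha(A)=\Ex_b\,|e(\alpha,b)\cdot A^Tb| .
\]
This function is convex. It is $1$-Lipschitz in the Frobenius norm, because
$\Ex_b\|B^Tb\|_2\leq\|B\|_F$ for every $B$. Its mean over $A$ is at most $\sqrt m$. By
Talagrand's inequality for convex Lipschitz functions of independent
signs~\cite{Led01}, $\Pr[F_\alpha>\Ex F_\alpha+t]\leq Ce^{-ct^2}$ for all $t>0$.
Therefore
\[
  \Ex|e\cdot v|\leq\Ex\max_\alpha F_\alpha(A)\leq\sqrt m+C\sqrt s ,
\]
and~\eqref{eq:corr} gives $s\geq c\gamma^2dm$. \qed

\subsection{Proof of Corollary~\ref{cor:stream} (Turnstile $\ell_p$ Regression)}
\label{pf:stream}

We must show that $S$ can be rounded and generated from few random bits. Let
$\eta=(nd/\epsilon)^{-C'}$ for a large constant $C'$. Using the formula
of~\cite{CMS76}, as in~\cite{KNW10}, we can generate from $\bigO(\log(1/\eta))$ random
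bits a number with $\bigO(\log(1/\eta))$ bits that, under a suitable coupling, is within
$\eta$ of a $\D_p$ variable except with probability $\bigO(\eta)$. Let $\tilde S$ have
independent entries of this kind, and let $\tilde X_i$ be the rows of $\tilde SM$. With
probability at least $0.99$,
\[
  |(\tilde X_i-X_i)\cdot y|\leq n\eta\|My\|_p,\quad\forall i,\ \forall y .
\]
This preserves~\eqref{eq:crude}, up to constants, and hence Lemma~\ref{lem:cond}.

In the conditioned basis, each remaining row satisfies
$\|\tilde X_i-X_i\|_2\leq n\eta\Lambda$. The decoder adds to it an independent vector
$W_i\sim N(0,\eta I)$. The total variation distance between $\tilde X_i+W_i$ and
$X_i+W_i$ is at most $n\Lambda\sqrt\eta$, outside the failure event of the coupling. To
compare $X_i+W_i$ with $X_i$, fix $W_i$. By Lemma~\ref{lem:cond}(b), the smallest singular
value of $M$ is at least $1/(\Lambda\sqrt n)$. We can thus write $W_i=M^Ta$ with
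$\|a\|_1\leq n\Lambda\|W_i\|_2$. Adding $W_i$ amounts to shifting the $i$-th row of $S$ by
$a$. The density of $\D_p$ is bounded and unimodal, so this shift moves the law of that row
by at most $C\|a\|_1$ in total variation. For large $C'$, these distances, summed over all
$\poly(d/\epsilon)$ rows, are at most $0.01$ in expectation.

Finally, let $s$ be the number of bits in $\tilde SM$. For a fixed $M$, this product can be
computed in $\bigO(s)$ space by reading the random bits of the columns of $\tilde S$ once, in
order. As in~\cite{Ind06}, Nisan's generator~\cite{Nis92} replaces these bits by a seed of
length $\bigO(s\log n)$, and changes the law of the product by at most $0.01$ in total
variation. The product does not depend on the order of the updates, and the decoder uses
nothing else. Theorems~\ref{thm:l1} and~\ref{thm:lp} now give success probability at least
$2/3$ within the stated space. \qed

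\end{document}
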